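\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\allowdisplaybreaks
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\s{{\bf s}}
\def\Nb{{\bf N}}
\def\Pb{{\bf P}}
\def\Fb{{\bf F}}
\def\e{{\bf e}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\ii{{\rm i}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Directional values of multiple zeta-functions with polynomial denominators: a formula and a criterion for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Essouabri and Matsumoto evaluated multiple zeta-functions with polynomial denominators at non-positive integer points, along the last coordinate axis, when the last polynomial is homogeneous and elliptic. We evaluate them in all directions outside finitely many hyperplanes, when the denominators are arbitrary products of quasi-elliptic polynomials. Each factor may have its own variables and its own weights. The value is a finite sum of products of Bernoulli numbers, periods, and rational functions of the direction. We then prove a converse. Among non-degenerate polynomials, which include all those with non-negative coefficients, these products are the only ones whose values exist for all numerators and all translations of the summation range. The formula is proved by a Mellin transform, and the converse by residues and mixed Hodge theory.

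\medskip
\noindent{\small\bf Mathematics Subject Classifications: 11M32, 11M41, 14C30}

\section{Introduction}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\one=(1,\dots,1)$, and use multi-index notation. Products and quotients of vectors are taken coordinatewise. The relation $f\asymp g$ means that $f/g$ lies between two positive constants, and $[X^\beta]f$ is the coefficient of $X^\beta$ in $f$. The Bernoulli numbers are given by $x/(e^x-1)=\sum B_kx^k/k!$, and $\widetilde B_k=(-1)^kB_k$.

For $1\le j\le n$, let $P_j\in\R[X_1,\dots,X_j]$ be positive on $[1,\infty)^j$ and tend to infinity there. We are concerned with
\begin{equation}\label{zeta}
\zeta_n(\s;\Pb)=\sum_{m\in\N^n}\prod_{j=1}^nP_j(m_1,\dots,m_j)^{-s_j}.
\end{equation}
A point $-\Nb$ with $\Nb\in\N_0^n$ usually lies on the singular locus of the continuation. One therefore studies the directional values
$$\zeta_n^\theta(-\Nb;\Pb)=\lim_{t\to0}\zeta_n(-\Nb+t\theta;\Pb).$$

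For polynomials of degree one these values are well understood. After the work of Akiyama, Egami and Tanigawa \cite{AET}, general directions were treated by Komori \cite{Ko}, Essouabri and Matsumoto \cite{EM1}, and Rutard \cite{Ru}. For products of general linear forms see \cite{Sh,BCF,AO}.

In higher degree, the main theorem of Essouabri and Matsumoto \cite[Theorem 3]{EM} expresses $\zeta_n^\theta(-\Nb;\Pb)$ by Bernoulli numbers and periods under three assumptions: $\theta=\e_n=(0,\dots,0,1)$; $P_n$ is homogeneous and elliptic; and all $\partial^\alpha P_j/P_j$ with $j<n$ are bounded. (Elliptic means that the part of top degree is positive on the closed orthant minus the origin.) Other directions are reached in \cite[Theorems 1 and 2]{EM} only for power sums, under arithmetic conditions on the exponents. Building on Mahler \cite{Ma}, Friedman and Pereira \cite{FP} had treated polynomials which are elliptic in all the variables, without homogeneity. The recent paper \cite{EMR} allows general denominators, but twists all summation variables except one.

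In this paper we ask for which denominators the directional values exist, and what they are. Section \ref{s2} states a closed formula, valid in all admissible directions, for products of quasi-elliptic polynomials (Theorem \ref{T1}). It covers every case of \cite[Theorem 3]{EM} (Corollary \ref{C1}), and power sums with positive coefficients and arbitrary exponents (Corollary \ref{C2}). Section \ref{s3} states the converse (Theorem \ref{T2}): {\it for non-degenerate polynomials, a single irreducible factor which is not quasi-elliptic forces a pole, for a suitable numerator and translation.}

Theorem \ref{T1} and its corollaries are proved in Sections \ref{s4} and \ref{s5}. The proof combines Shintani's decomposition of a Mellin integral into sectors \cite{Sh} with the asymptotic use of the Euler--Maclaurin formula, as in Zagier \cite{Za}. The replacement of powers of a shift by Bernoulli numbers is as in \cite{FP,EM}. For Theorem \ref{T2} we compute a leading Laurent coefficient in Section \ref{s6}, show in Section \ref{s7} that it cannot always vanish, and conclude in Section \ref{s8}. The last section contains examples.

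\section{Values in an arbitrary direction}\label{s2}

Let $X=(X_1,\dots,X_n)$. For a non-zero $F\in\C[X]$ put $d_i=\deg_{X_i}F$. The {\it level} of a monomial $X^\alpha$ of $F$ is $\ell(\alpha)=\sum_{d_i>0}\alpha_i/d_i$.

\begin{definition}
A non-constant $F\in\R[X]$ is quasi-elliptic if $F(x)\asymp\sum_{d_i>0}x_i^{d_i}$ on $[1,\infty)^n$.
\end{definition}

Examples are the power sums with positive coefficients, and the polynomials, positive on $[1,\infty)^n$, which are elliptic in the variables they contain.

For $\Fb=(F_1,\dots,F_r)$ and $Q\in\C[X]$ we put
$$Z(\s;\Fb,Q)=\sum_{m\in\N^n}Q(m)\prod_{j=1}^rF_j(m)^{-s_j}.$$
Suppose that the $F_j$ are quasi-elliptic and that each variable occurs in at least one of them. Then the series converges when all $\Re s_j$ are large. Put $d_{ij}=\deg_{X_i}F_j$. We need the following notation.

\begin{enumerate}
\item For a map $\sigma:\{1,\dots,n\}\to\{1,\dots,r\}$ with all $d_{i\sigma(i)}>0$, let
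$$C_\sigma=\Big\{\lambda\in(0,\infty)^r:\ \frac{\lambda_{\sigma(i)}}{d_{i\sigma(i)}}<\frac{\lambda_j}{d_{ij}}\ \text{ whenever }j\ne\sigma(i),\ d_{ij}>0\Big\}.$$
Let $\mathcal S$ be the set of $\sigma$ with $C_\sigma\neq\emptyset$. These cones partition $(0,\infty)^r$ up to a null set. (In logarithmic coordinates they are the chambers of a tropical hyperplane arrangement, as in \cite{DS}.)

\item For $\Re\theta_j>0$ let
$$p_\sigma(\theta)=\theta_1\cdots\theta_r\int_{C_\sigma}e^{-\la\theta,\lambda\ra}\,d\lambda.$$
Triangulate $\overline{C_\sigma}$ without adding edges. Then
\begin{equation}\label{p}
p_\sigma(\theta)=\sum\frac{\theta_1\cdots\theta_r\,|\det(b_1,\dots,b_r)|}{\la b_1,\theta\ra\cdots\la b_r,\theta\ra},
\end{equation}
summed over the simplicial cones, with generators $b_1,\dots,b_r$. We call $\theta\in\C^r$ {\it admissible} if $\la b,\theta\ra\ne0$ whenever $b$ generates an edge of some $\overline{C_\sigma}$ and is not on a coordinate axis. Each term of \eqref{p} is regular at such a $\theta$. Every $\theta$ with all $\Re\theta_j>0$ is admissible.

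\item Let $F_{j,\sigma}$ be the sum of the terms of $F_j$ which have level $1$ and contain only variables $X_i$ with $\sigma(i)=j$. For $\beta\in\N_0^n$ put
$$K_\sigma(\beta)=\int_{\mathcal D_\sigma}x^\beta dx,\qquad \mathcal D_\sigma=\{x\in[0,\infty)^n:F_{j,\sigma}(x)\le1\text{ for all }j\}.$$

\item Put $k_j(\beta)=\sum_{i:\,\sigma(i)=j}(\beta_i+1)/d_{ij}$. Let $A=(A_1,\dots,A_n)$ be new variables, and let $\mathcal B$ be the $\C[X]$-linear map $A^\nu\mapsto\prod_i\widetilde B_{\nu_i}$. If all $k_j(\beta)$ are integers, put
$$c_\sigma(Q;\beta)=[X^\beta]\ \mathcal B\Big(Q(X+A)\prod_{j=1}^r\big(F_{j,\sigma}(X)-F_j(X+A)\big)^{k_j(\beta)}\Big).$$
Otherwise put $c_\sigma(Q;\beta)=0$.
\end{enumerate}

\begin{theorem}\label{T1}
Let $F_1,\dots,F_r$ be quasi-elliptic, with each variable occurring in at least one of them, and let $Q\in\C[X]$. Then $Z(\s;\Fb,Q)$ continues meromorphically to $\C^r$. If $\Nb\in\N_0^r$ and $\theta$ is admissible, it is holomorphic at $-\Nb+t\theta$ for small $t\neq0$, and
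\begin{equation}\label{main}
\lim_{t\to0}Z(-\Nb+t\theta;\Fb,Q)=\sum_{\sigma\in\mathcal S}p_\sigma(\theta)\sum_{\beta\in\N_0^n}c_\sigma\Big(Q\prod_jF_j^{N_j};\beta\Big)K_\sigma(\beta).
\end{equation}
The sets $\mathcal D_\sigma$ are compact, and only finitely many terms are non-zero.
\end{theorem}

If $\theta$ and all coefficients are algebraic, the value is thus a period in the sense of \cite{KZ}. If all $F_j$ are elliptic in all the variables, then $\mathcal S$ consists of the constant maps, and \eqref{main} gives the product rule of \cite[Theorem 1]{FP}.

\begin{coro}\label{C1}
Let $\Pb$ be as in \eqref{zeta}, and let $\Nb\in\N_0^n$.
\begin{enumerate}
\item Suppose that $P_j=\prod_lF_l^{e_{jl}}$ for all $j$, where $e_{jl}\in\N_0$ and each $F_l$ is quasi-elliptic and occurs in some $P_j$. Then $\zeta_n^\theta(-\Nb;\Pb)$ exists for all $\theta$ outside finitely many rational hyperplanes. These do not depend on $\Nb$ and do not meet $\{\Re\theta_j>0\ \forall j\}$. The value is given by \eqref{main} with $Q=1$, and with $\theta$ and $\Nb$ replaced by $(\sum_je_{jl}\theta_j)_l$ and $(\sum_je_{jl}N_j)_l$.
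\item Suppose only that $P_n=F_1\cdots F_r$ with the $F_l$ quasi-elliptic. Then $t\mapsto\zeta_n(-\Nb+t\e_n;\Pb)$ continues meromorphically to $\C$, is regular at $0$, and
$$\zeta_n^{\e_n}(-\Nb;\Pb)=\sum_{\sigma\in\mathcal S}p_\sigma(\one)\sum_\beta c_\sigma\Big(\prod_jP_j^{N_j};\beta\Big)K_\sigma(\beta).$$
\end{enumerate}
\end{coro}

The next corollary applies to elliptic polynomials ($d_i=1$, $\delta_j=\deg P_j$) and to power sums ($\delta_j=1$). In degree one, its condition on $\theta$ is that of Komori.

\begin{coro}\label{C2}
Let each $P_j$ in \eqref{zeta} be quasi-elliptic, with $\deg_{X_i}P_j=d_i\delta_j$ for $i\le j$, where $d_i,\delta_j>0$. Take $\Fb=\Pb$. If $\sum_{j\ge i}\delta_j\theta_j\ne0$ for $1\le i\le n$, then
$$\zeta_n^\theta(-\Nb;\Pb)=\sum_{0=j_0<j_1<\dots<j_h=n}\ \prod_{l=1}^h\frac{\delta_{j_l}\theta_{j_l}}{\sum_{j>j_{l-1}}\delta_j\theta_j}\ \sum_\beta c_\sigma\Big(\prod_jP_j^{N_j};\beta\Big)K_\sigma(\beta),$$
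where $h$ is arbitrary and $\sigma(i)=j_l$ for $j_{l-1}<i\le j_l$. If $P_j=\sum_{i\le j}\gamma_iX_i^{d_i}$ with $\gamma_i>0$, then in each non-zero term
$$K_\sigma(\beta)=\prod_{j=1}^n\frac1{k_j(\beta)!}\prod_{i=1}^n\frac{\Gamma((\beta_i+1)/d_i)}{d_i\,\gamma_i^{(\beta_i+1)/d_i}}.$$
\end{coro}

\section{A criterion for the existence of the values}\label{s3}

Let $P^+$ be obtained from $P\in\R[X]\setminus\{0\}$ by replacing each coefficient by its absolute value. Following Sargos \cite{Sa}, we call $P$ {\it non-degenerate} if $P\asymp P^+$ on $[1,\infty)^n$. This holds whenever the coefficients are non-negative. We write $\Pb_a=(P_j(X+a))_j$.

\begin{theorem}\label{T2}
Let $P_1,\dots,P_r\in\R[X]$ be non-constant and non-degenerate, with each variable occurring in at least one of them. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Each $P_j$ is a product of quasi-elliptic polynomials.
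\item[\rm(ii)] For all $Q\in\C[X]$ and $a\in\N_0^n$, the function $Z(\s;\Pb_a,Q)$ is meromorphic on $\C^r$, and has a finite limit at each point of $-\N_0^r$ in each direction $\theta$ with all $\Re\theta_j>0$.
\item[\rm(iii)] There is $\theta\in(0,\infty)^r$ such that, for all monomials $Q$ and all $a\in\N_0^n$, the continuation of $t\mapsto Z(t\theta;\Pb_a,Q)$ is regular at $t=0$.
\end{enumerate}
When $n=2$, it is enough to take $a=0$ in {\rm(iii)}.
\end{theorem}

{\bf Remark:} In this sense the hypotheses of both parts of Corollary \ref{C1} are optimal; for part 2, take $r=1$. Condition (i) cannot be read off from the Newton polytopes of the $P_j$ (Example 2). Neither the numerators nor non-degeneracy can be omitted (Example 3). We do not know whether the translations can be omitted when $n\ge3$.

\section{Proof of Theorem \ref{T1}}\label{s4}

\subsection{Three lemmas}

For $I\subset\{1,\dots,n\}$, we call $F$ {\it $I$-simplicial} if $\sum_{i\in I,\,d_i>0}\alpha_i/d_i\le1$ for every monomial $X^\alpha$ of $F$. If this holds for $I=\{1,\dots,n\}$, we call $F$ {\it simplicial}.

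\begin{lemma}\label{L1}
A non-constant real polynomial is quasi-elliptic if and only if it is simplicial and non-degenerate. Every real factor of a non-degenerate polynomial is, up to sign, non-degenerate.
\end{lemma}

{\bf Proof:} If $F$ is quasi-elliptic, replacing $x_i$ by $R^{1/d_i}x_i$ makes $F(x)=O(R)$ for each fixed $x\in[1,\infty)^n$. So $F$ has no terms of level $>1$. If $F$ is simplicial, it contains $X_i^{d_i}$ whenever $d_i>0$, and hence $F^+\asymp\sum_{d_i>0}x_i^{d_i}$. This proves the first assertion.

Newton polytopes add under multiplication, so $(FG)^+\asymp F^+G^+$. Since $|F|\le F^+$ and $|G|\le G^+$, the relation $FG\asymp(FG)^+$ forces $|F|\asymp F^+$. \qed

\medskip
We use the Euler--Maclaurin formula in the form
\begin{equation}\label{EM}
\sum_{m\ge m_0}g(m)=\int_{m_0}^\infty g-\sum_{k=1}^L\frac{B_k}{k!}g^{(k-1)}(m_0)-\frac1{L!}\int_{m_0}^\infty B_L(\{x\})g^{(L)}(x)\,dx,
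\end{equation}
where $L\ge2$ is even and $g,\dots,g^{(L)}$ are integrable.

\begin{lemma}\label{L2}
Let $f(y,z)$ be smooth with compact support on $[0,\infty)^n\times[0,1]^r$. Then
$$S_f(\eps,z)=\eps_1\cdots\eps_n\sum_{m\in\N_0^n}f(\eps m,z)$$
extends smoothly to $[0,1]^n\times[0,1]^r$, and $\partial_\eps^\nu S_f(0,z)=\prod_iB_{\nu_i}\int\partial_y^\nu f(y,z)\,dy$.
\end{lemma}

{\bf Proof:} Treating one variable at a time, with the others as parameters, we may assume $n=1$. By \eqref{EM}, uniformly in $z$,
$$S_f(\eps,z)=\sum_{k<L}\frac{B_k}{k!}\eps^k\int\partial_y^kf\,dy+O(\eps^L).$$
We have $\partial_zS_f=S_{\partial_zf}$, $\eps\partial_\eps S_f=S_{\partial_y(yf)}$ and $\int\partial_y^{k+1}(yf)\,dy=k\int\partial_y^kf\,dy$. So the remainder stays $O(\eps^L)$ after any number of applications of $\partial_z$ and $\eps\partial_\eps$. Its derivatives of order $<L$ therefore tend uniformly to $0$ with $\eps$. As $L$ is arbitrary, the lemma follows. \qed

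\begin{lemma}\label{L3}
For $h\in C^\infty([0,1]^r)$, the integral $\mathcal Mh(\xi)=\int_{[0,1]^r}h(z)z^{\xi-\one}dz$ continues meromorphically to $\C^r$. For $M\in\N_0^r$, the function $\prod_l(\xi_l+M_l)\,\mathcal Mh(\xi)$ is holomorphic at $\xi=-M$, with value $\partial^Mh(0)/M!$. Holomorphic dependence of $h$ on a parameter is preserved.
\end{lemma}

{\bf Proof:} Apply Taylor's formula with integral remainder in each variable, and use $\int_0^1z^{\xi+k-1}dz=1/(\xi+k)$. \qed

\subsection{The expansion in one sector}

Choose $c>0$ with all $F_j\ge c$ on $[1,\infty)^n$. Let $\phi\in C^\infty(\R)$ equal $1$ near $(-\infty,0]$ and vanish on $[c,\infty)$. For $u\in(0,\infty)^r$ consider the finite sum
$$\Theta(u)=\sum_{m\in\N^n}Q(m)\prod_j\phi(u_jF_j(m)).$$
It vanishes unless all $u_j<1$. Write $u_j=e^{-\lambda_j}$.

Fix $\sigma\in\mathcal S$ and one cone of the triangulation of $\overline{C_\sigma}$. Scale its generators $b_1,\dots,b_r$ so that their coordinates are integers divisible by all non-zero $d_{ij}$. We parametrize the cone by
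$$u_j=\prod_lz_l^{b_{lj}},\qquad z\in(0,1]^r.$$

\begin{prop}\label{P1}
We have $\Theta(u)=z^{-M}h(z)$ for some $M\in\N_0^r$ and $h\in C^\infty([0,1]^r)$. Moreover $\mathcal D_\sigma$ is compact, and
$$\frac{\partial^Mh(0)}{M!}=\sum_\beta c_\sigma(Q;\beta)K_\sigma(\beta),$$
where the sum is finite.
\end{prop}

{\bf Proof:} For $\lambda\in C_\sigma$ put $w_i=\lambda_{\sigma(i)}/d_{i\sigma(i)}$ and $\eps_i=e^{-w_i}$. Each $\eps_i$ is a non-constant monomial in $z$. By Lemma \ref{L1} and the definition of $C_\sigma$, each monomial $X^\alpha$ of $F_j(X+A)$ satisfies
\begin{equation}\label{ineq}
\la w,\alpha\ra\le\lambda_j\sum_{i:\,d_{ij}>0}\alpha_i/d_{ij}\le\lambda_j.
\end{equation}
Equality holds throughout exactly for the monomials of $F_{j,\sigma}$, whose coefficients are not changed by the shift $A$. Put $R_j(X,A)=F_{j,\sigma}(X)-F_j(X+A)$. Then
\begin{equation}\label{resc}
u_jF_j(y/\eps+A)=F_{j,\sigma}(y)-u_jR_j(y/\eps,A),
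\end{equation}
and by \eqref{ineq} the last term is a polynomial in $y,A,z$ which vanishes at $z=0$.

Quasi-ellipticity gives
$$u_jF_j(y/\eps+\one)\gg\sum_{i:\,\sigma(i)=j}y_i^{d_{ij}}\qquad(y\in[0,\infty)^n),$$
uniformly for $z\in(0,1]^r$, and so by continuity for $z\in[0,1]^r$. Taking $z=0$, we see that $\mathcal D_\sigma$ is compact. Choose $M'\in\N_0^r$ such that $z^{M'}Q(y/\eps+A)$ is a polynomial. Then
$$f(y,z)=z^{M'}Q(y/\eps+\one)\prod_j\phi\big(u_jF_j(y/\eps+\one)\big)$$
satisfies the hypothesis of Lemma \ref{L2}. The first assertion follows, with $z^M=z^{M'}\eps_1\cdots\eps_n$ and $h(z)=S_f(\eps(z),z)$.

By Lemma \ref{L2}, the Taylor series of $h$ at $0$ is obtained from that of $\int f(y+\eps(z)a,z)\,dy$ by replacing $a^\nu$ with $\prod B_{\nu_i}$. In terms of $A=a+\one$ this replacement is $\mathcal B$, because $\sum_k\binom\nu kB_k=\widetilde B_\nu$. Expand $\phi$ about $F_{j,\sigma}(y)$ by means of \eqref{resc}. The formal Laurent series of $z^{-M}h(z)$ is then
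\begin{equation}\label{formal}
\sum_{k\in\N_0^r}\sum_\beta u^k\eps^{-\beta-\one}\,[X^\beta]\mathcal B\Big(Q(X+A)\prod_jR_j^{k_j}\Big)\int_{[0,\infty)^n}y^\beta\prod_j\frac{(-1)^{k_j}}{k_j!}\phi^{(k_j)}(F_{j,\sigma}(y))\,dy.
\end{equation}
We need its constant term. The monomial $u^k\eps^{-\beta-\one}$ in $z$ equals $1$ exactly when $k_j=k_j(\beta)$ for all $j$. In that case the integral splits into one factor for each $j$.

If $\sigma^{-1}(j)$ is empty, then $k_j=0$ and the factor is $\phi(0)=1$. Otherwise $k_j\ge1$. By weighted homogeneity, the integral of $\prod_{\sigma(i)=j}y_i^{\beta_i}$ over $\{F_{j,\sigma}\le\rho\}$, in these variables, is $\kappa_j\rho^{k_j}$ for a constant $\kappa_j$. So the factor is
$$\kappa_j\frac{(-1)^{k_j}}{(k_j-1)!}\int_0^\infty\phi^{(k_j)}(\rho)\rho^{k_j-1}d\rho=\kappa_j.$$
The product of the factors is $K_\sigma(\beta)$, as required.

Finally fix $\lambda\in C_\sigma$, and let $\deg_w$ be the degree in which $X_i$ counts as $w_i$. By \eqref{ineq} there is $\delta>0$ with $\deg_wR_j\le\lambda_j-\delta$ for all $j$. If $c_\sigma(Q;\beta)\neq0$ and $k=k(\beta)$, then
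$$\la\lambda,k\ra-\la w,\one\ra=\la w,\beta\ra\le\deg_wQ+\la\lambda,k\ra-\delta|k|.$$
This bounds $k$, and hence $\beta$. \qed

\subsection{End of the proof}

Put $\Phi(s)=s\int_0^\infty\phi(u)u^{s-1}du=-\int_0^\infty\phi'(u)u^sdu$. This function is entire, and $\Phi(0)=1$. When all $\Re s_j$ are large,
$$Z(\s;\Fb,Q)\prod_j\Phi(s_j)=s_1\cdots s_r\int_{(0,1)^r}\Theta(u)u^{\s-\one}du.$$
By Proposition \ref{P1}, a simplicial cone contributes to the right-hand side
$$s_1\cdots s_r\,|\det(b_1,\dots,b_r)|\ \mathcal Mh\big((\la b_l,\s\ra-M_l)_l\big).$$
By Lemma \ref{L3} this is meromorphic on $\C^r$. Near $0$ it is the corresponding term of \eqref{p}, evaluated at $\s$, times a holomorphic function whose value at $0$ is $\sum_\beta c_\sigma(Q;\beta)K_\sigma(\beta)$. The terms of \eqref{p} are homogeneous of degree $0$ and regular at admissible points. This proves the theorem for $\Nb=0$. The general case follows from $Z(-\Nb+\s;\Fb,Q)=Z(\s;\Fb,Q\prod F_j^{N_j})$. \qed

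\section{Proof of Corollaries \ref{C1} and \ref{C2}}\label{s5}

{\bf Proof of Corollary \ref{C1}:} In part 1 we have $\zeta_n(\s;\Pb)=Z((\sum_je_{jl}s_j)_l;\Fb,1)$. This is meromorphic, because the image of the linear substitution meets the domain of convergence. Each admissibility condition becomes the non-vanishing of a non-zero linear form in $\theta$ with non-negative rational coefficients. In part 2 we have $\zeta_n(-\Nb+t\e_n;\Pb)=Z(t\one;\Fb,\prod P_j^{N_j})$ for large $\Re t$. In both cases Theorem \ref{T1} applies. \qed

\medskip
{\bf Proof of Corollary \ref{C2}:} Put $\nu_j=\lambda_j/\delta_j$. On $C_\sigma$, the index $\sigma(i)$ is the $j\ge i$ for which $\nu_j$ is least. Hence $\mathcal S$ consists of the maps in the statement, and $C_\sigma$ is given by
$$0<\nu_{j_1}<\dots<\nu_{j_h},\qquad \nu_j>\nu_{j_l}\quad(j_{l-1}<j<j_l).$$
In the coordinates $\nu$, this cone is generated by the indicator vectors of the sets $\{j:j>j_{l-1}\}$ and by the unit vectors with index outside $\{j_1,\dots,j_h\}$. Their determinant is $\pm1$. Now \eqref{p} gives the stated product and shows that $\theta$ is admissible. The formula for $K_\sigma(\beta)$ is Dirichlet's integral. \qed

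\section{The leading Laurent coefficient at the origin}\label{s6}

Call $w\in(0,\infty)^n$ {\it generic} if its coordinates are linearly independent over $\Q$. Then a non-zero $G\in\C[X]$ has a unique {\it dominant} term $cX^u$, with $\la w,u\ra=\deg_wG$. Put
$$\log_wG=\sum_{k\ge1}\frac{(-1)^{k-1}}k\Big(\frac G{cX^u}-1\Big)^k.$$
This Laurent series converges absolutely on the torus $|x_i|=R^{w_i}$ for large $R$. It depends on $w$ only through $u$, and $\log_w(GH)=\log_wG+\log_wH$.

The monomial substitutions in the next proof go back to Sargos \cite{Sa}. For two variables see also Cassou-Nogu\`es \cite{CN}.

\begin{prop}\label{P2}
Let $n\ge2$, $\mu\in\N^n$ and $\theta\in(0,\infty)^r$. Let $P_1,\dots,P_r$ be non-degenerate, with each variable occurring in at least one of them. Put $\Delta(w)=\sum_j\theta_j\deg_wP_j$. Then $Z(t\theta;\Pb,X^{\mu-\one})$ is meromorphic in $t\in\C$, and
\begin{equation}\label{lead}
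\lim_{t\to0}t^{n-1}Z(t\theta;\Pb,X^{\mu-\one})=-\int_{(0,\infty)^n}e^{-\Delta(w)}\sum_j\theta_j[X^{-\mu}]\log_wP_j\ dw.
\end{equation}
\end{prop}

{\bf Proof:} Let $f=x^{\mu-\one}\prod P_j^{-t\theta_j}$. By induction, $\partial^\alpha f=x^{-\alpha}f\cdot(c_\alpha+tH_\alpha)$. Here $c_\alpha$ is a constant, and $H_\alpha$ is a polynomial in $t$ and the bounded functions $x^\gamma\partial^\gamma P_j/P_j$.

For large $\Re t$, apply \eqref{EM} in every variable. The series becomes a finite linear combination of integrals
\begin{equation}\label{pieces}
\int_{[1,\infty)^{I_0\cup I_1}}\partial^\alpha f(x)\prod_{i\in I_1}B_L(\{x_i\})\,dx.
\end{equation}
Here $I_0$ and $I_1$ are disjoint, $\alpha_i=0$ on $I_0$, $\alpha_i=L$ on $I_1$, and the remaining variables equal $1$. The term with $|I_0|=n$ has coefficient $1$.

Divide $[0,\infty)^{I_0\cup I_1}\subset\R^n$ into rational simplicial cones on which all the functions $w\mapsto\deg_wP_j$ are linear. This does not depend on $L$. For a cone with integral generators $a_l$, substitute $x_i=\prod_lz_l^{-a_{li}}$ with $0<z_l\le1$. Then
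$$P_j=U_j(z)\prod_lz_l^{-\deg_{a_l}P_j}$$
with a polynomial $U_j$. Non-degeneracy gives $U_j\asymp1$, so $U_j>0$ on the closed cube. Each $x^\gamma\partial^\gamma P_j/P_j$ is a polynomial in $z$ divided by $U_j$. The contribution of the cone to \eqref{pieces} therefore has the form
$$|\det(a_l)|\int\prod_lz_l^{t\Delta(a_l)-\la a_l,\mu-\alpha\ra-1}\ b(z)\,\big(c_\alpha+t\,h(z,t)\big)\,dz.$$
Here $\Delta(a_l)>0$, the function $h$ is smooth on the closed cube and entire in $t$, and $b$ is the bounded product of Bernoulli functions.

The function $b$ involves only those $z_l$ for which $a_{li}>0$ for some $i\in I_1$. For these $l$ we have $\la a_l,\alpha\ra\ge L$. So, on any prescribed right half-plane, the integral over these $z_l$ converges absolutely when $L$ is large. It is holomorphic in $t$ and smooth in the other $z_l$.

The other $a_l$ are supported on $I_0$. There are at most $|I_0|$ of them, and they satisfy $\la a_l,\mu-\alpha\ra=\la a_l,\mu\ra>0$. Lemma \ref{L3} now gives the continuation. The part with $c_\alpha$ produces the factors $(t\Delta(a_l)-\la a_l,\mu\ra)^{-1}$, which are regular at $0$. The part with $th$ is $O(|t|^{1-|I_0|})$. Thus only $|I_0|=n$ contributes to the limit.

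In that case $h(z,0)=-\sum_j\theta_j\log U_j(z)$. Since $\prod_lz_l^{\la a_l,\mu\ra}=x^{-\mu}$, Lemma \ref{L3} shows that the cone contributes
$$-\frac{|\det(a_l)|}{\prod_l\Delta(a_l)}\sum_j\theta_j[X^{-\mu}]\log_wP_j,$$
with $w$ generic in the cone. The fraction is the integral of $e^{-\Delta}$ over the cone. \qed

\section{A non-vanishing result}\label{s7}

Different cones and different factors could cancel in \eqref{lead}. We show that they cannot do so for all $\mu$. No assumption is made on the singularities of the complex zero sets. For $n=2$ the argument is related to the converse of Abel's theorem; compare \cite{Wo,We}.

\begin{prop}\label{P3}
Let $n\ge2$, and let $G_1,\dots,G_h\in\C[X]$ be irreducible and pairwise non-proportional. Suppose that $G=G_1$ is not simplicial, but is $I$-simplicial for every proper subset $I$. Let $\mathcal W$ be a finite set of generic vectors such that each monomial of $G$ which is dominant for some generic vector is dominant for a member of $\mathcal W$. Let $c_w$ $(w\in\mathcal W)$ and $e_1,\dots,e_h$ be positive. Then, for some $\mu\in\N^n$,
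$$\sum_{w\in\mathcal W}c_w\sum_{l=1}^he_l\,[X^{-\mu}]\log_wG_l\ne0.$$
\end{prop}

\subsection{Facts from algebraic geometry}

Cohomology has complex coefficients. Let $\overline W$ be a smooth connected projective variety of dimension $q\ge1$, with a simple normal crossings divisor $D$. A {\it corner} of $D$ is a point $p$ on $q$ of its components. If these have local equations $z_1,\dots,z_q$, let $\tau_p$ be a small torus $|z_k|=\eps_k$, oriented by the order of the $z_k$. We use three known facts.

\begin{enumerate}
\item[(A)] (Deligne \cite[\S3.2]{D2}.) Integration over the $\tau_p$ identifies the quotient of top weight $2q$ of $H^q(\overline W\setminus D)$ with the space of families $(\rho_p)$ such that $\sum_{p\in C}\rho_p=0$ for every curve $C$ which is a component of an intersection of $q-1$ components of $D$. In this sum the tori are oriented by listing the equations of $C$ first, in a fixed order. If $q=1$, then $C=\overline W$.
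\item[(B)] (Deligne \cite[8.2.4, 8.3.9]{D3}.) The cohomology of a complex variety of dimension $d$ has weights at most $2d$. The long exact sequence of a pair is a sequence of mixed Hodge structures, so it stays exact on each weight-graded piece.
\item[(C)] (Hartshorne \cite[Theorem IV.1.1]{Ha}.) For a closed subvariety $Y\subset\C^n$, the complex of polynomial forms, completed along $Y$, computes $H^*(Y)$ functorially. Truncating a representative modulo the ideal of $Y$, one sees that each class is represented on the smooth locus of $Y$ by the restriction of a polynomial form.
\end{enumerate}

\subsection{Proof of Proposition \ref{P3}}

Put $q=n-1$, $x=(x',x_n)$ and $d_i=\deg_{X_i}G$. The hypothesis implies that all $d_i>0$. Put $w^0=(1/d_1,\dots,1/d_n)$. For generic $w$ near $w^0$, the dominant monomial of $G$ has maximal level. Hence
\begin{equation}\label{high}
\text{for some $w\in\mathcal W$, the dominant monomial of $G$ has level $>1$.}
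\end{equation}

{\bf Step 1: reduction to integrals over cycles.}
Let $V_l=\{G_l=0\}$ and $Y=\bigcup V_l$. Let $g(x')$ be the product of $x_1\cdots x_qG(x',0)$ with the leading coefficient and the discriminant of $G_1\cdots G_h$ in $x_n$. This polynomial is not zero. Over $\{g\ne0\}$, the projection $Y\to\C^q$ is a finite unramified covering. Put $V^\circ=V_1\cap\{g\ne0\}$. It is smooth and open in $Y$, it misses $V_2,\dots,V_h$, and no $x_i$ vanishes on it.

For $w\in\mathcal W$ and large $R$, let $T_w=\{|x_i|=R^{w_i}\}$, with projection $T_w'\subset\C^q$. By dominance, $g$ has no zero on $T'_w$ and no $G_l$ has a zero on $T_w$. So
$$\gamma_{l,w}=\{x\in V_l:\ x'\in T_w',\ |x_n|<R^{w_n}\}$$
is a finite covering of $T'_w$. We orient it as such, and write $\gamma_w=\gamma_{1,w}$.

Let $\eta$ be a polynomial $q$-form. Since $n\ge2$, we have $\int_{T_w}\eta\wedge dx_i/x_i=0$. Stokes' theorem and the residue theorem in $x_n$ then give
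$$\int_{T_w}(\log_wG_l)\,d\eta=(-1)^n\int_{T_w}\eta\wedge\frac{dG_l}{G_l}=(-1)^n2\pi\ii\int_{\gamma_{l,w}}\eta.$$
If $d\eta=\sum_{\mu\in\N^n}Q_\mu x^{\mu-\one}dx$, the left-hand side is $(2\pi\ii)^n\sum_\mu Q_\mu[X^{-\mu}]\log_wG_l$. It therefore suffices to find $\eta$ with
\begin{equation}\label{goal}
\sum_wc_w\int_{\gamma_w}\eta\ne0,\qquad\int_{\gamma_{l,w}}\eta=0\quad(l\ge2,\ w\in\mathcal W).
\end{equation}

{\bf Step 2: the cycles are unions of tori at corners.}
By resolution of singularities, $V^\circ$ has a smooth projective compactification $\overline W$ such that $S=\overline W\setminus V^\circ$ is a simple normal crossings divisor and each $x_i$ extends to a morphism $\overline W\to\mathbb P^1$. Let $D\subset S$ be the union of the polar divisors of the $x_i$, and put $W=\overline W\setminus D$. The map $W\to V_1$ is proper, and is an isomorphism over $V^\circ$.

Near a point $p$ where $S=\{z_1\cdots z_b=0\}$, we have
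\begin{equation}\label{mon}
x_i=(\text{unit})\cdot\prod_{k\le b}z_k^{-a_{ki}},\qquad a_k=(a'_k,a_{kn})\in\Z^n.
\end{equation}
The component $z_k=0$ lies in $D$ exactly when $a_k$ has a positive coordinate.

Let $p$ be a limit of points of $V^\circ$ above $T'_w$ as $R\to\infty$. Taking logarithms in \eqref{mon}, we find that $w'$ lies in the closed cone spanned by the $a'_k$. But $w'$ lies in no rational hyperplane. So $b=q$, the $a'_k$ are independent, and $w'=\sum t_ka'_k$ with all $t_k>0$. In particular $p$ is a corner of $S$ and lies on $D$.

At any corner with these properties, we can multiply the $z_k$ by units so that the units in \eqref{mon} equal $1$ for $i\le q$. Near $p$, the inverse image of $T'_w$ is then the torus $|z_k|=R^{-t_k}$. On it $|x_n|\asymp R^\kappa$, where $\kappa=\sum t_ka_{kn}$. Since $\kappa$ is a rational combination of $w_1,\dots,w_q$, we have $\kappa\neq w_n$. By compactness of $\overline W$, for large $R$ the cycle $\gamma_w$ is the disjoint union of those of these tori $\pm\tau_p$ for which $\kappa<w_n$. Fix such an $R$.

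\medskip
{\bf Step 3: from classes on $W$ to polynomial forms.}
We claim that \eqref{goal} can be solved as soon as there is $\xi\in H^q(W)$ with
\begin{equation}\label{goal2}
\sum_wc_w\int_{\gamma_w}\xi\ne0.
\end{equation}
Put $E=W\setminus V^\circ$, which has dimension at most $q-1$. By (B), the map $H^q(W,E)\to H^q(W)$ is onto in weight $2q$. By (A), some $\xi_1\in H^q(W,E)$ therefore has the same integrals as $\xi$ over the tori at the corners of $D$. The torus at any other corner of $S$ bounds in $W$. So, by Step 2, $\xi_1$ also satisfies \eqref{goal2}.

The map $W\to Y$ is proper and is an isomorphism over the open set $V^\circ$. Hence $H^q(W,E)\simeq H^q(Y,Y\setminus V^\circ)$. The image of $\xi_1$ in $H^q(Y)$ restricts to zero on $V_2,\dots,V_h$. All the $\gamma_{l,w}$ lie in the smooth locus of $Y$, so (C) gives a form $\eta$ satisfying \eqref{goal}. It remains to construct $\xi$.

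\medskip
{\bf Step 4: the case $n=2$.}
Here $\overline W$ is the smooth projective model of the curve $V_1$. For $p\in D$ put $o_i(p)=-{\rm ord}_p\,x_i$. Put $\kappa(p)=o_2(p)/o_1(p)$ if $o_1(p)>0$, and $\kappa(p)=+\infty$ otherwise. By Step 2,
$$\sum_wc_w\gamma_w=-\sum_{p\in D}C_p\tau_p,\qquad C_p=\sum_{w:\ w_2/w_1>\kappa(p)}c_w.$$
Take $w$ as in \eqref{high}, with dominant monomial $X^u$. Since $u_i\le d_i$, both $u_1$ and $u_2$ are positive. By Rouch\'e's theorem, $\gamma_w$ covers $T'_w$ with degree $u_2>0$. So $\kappa(p)<w_2/w_1$ for some $p\in D$. Exchanging the variables, we find $p'\in D$ with $\kappa(p')>w_2/w_1$. Hence $C_p>C_{p'}$. By (A), there is a class $\xi$ with integral $1$ on $\tau_p$, $-1$ on $\tau_{p'}$, and $0$ around the other points of $D$. It satisfies \eqref{goal2}.

\medskip
{\bf Step 5: the case $n\ge3$.}
Now $G$ is $\{i,k\}$-simplicial for all $i,k$, so each $X_i^{d_i}$ occurs in $G$. Put
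$$\mathcal E=\sum_i\frac{x_i}{d_i}\frac\partial{\partial x_i},\qquad\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad\omega=(-1)^q\iota_{\mathcal E}\Omega,$$
where $\iota$ denotes contraction. Then $\omega\wedge dG/G=(\mathcal EG/G)\,\Omega$.

Let $X^u$ be the dominant monomial of $G$ for $w$. The mean of $\mathcal EG/G=\ell(u)+\mathcal E\log_wG$ over $T_w$ is $\ell(u)$. We compute it again by residues in $x_n$. The pole $x_n=0$ contributes the level of the dominant monomial of $G(x',0)$. As $G$ is $\{1,\dots,q\}$-simplicial, that monomial is some $X_i^{d_i}$. Therefore
$$(2\pi\ii)^{-q}\int_{\gamma_w}\omega=\ell(u)-1.$$
We have $\max_id_iw_i\le\la w,u\ra\le\ell(u)\max_id_iw_i$, so $\ell(u)\ge1$. With \eqref{high}, this gives
\begin{equation}\label{pos}
(2\pi\ii)^{-q}\sum_wc_w\int_{\gamma_w}\omega>0.
\end{equation}

The form $\omega$ defines a class on $V^\circ$, and we must replace it by a class on $W$. At a corner $p$ of $S$, \eqref{mon} gives
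$$\rho_p:=\int_{\tau_p}\omega=\pm(2\pi\ii)^q\det(w^0,a_1,\dots,a_q).$$
Call $p$ {\it mixed} if some, but not all, of the components through $p$ lie in $D$. We claim that $\rho_p=0$ at every mixed corner.

Suppose not. Then the $a_k$ are independent; let $\Sigma$ be the cone they span. For each $v\in\Sigma$, the maximum of $\la v,\alpha\ra$ over the monomials of $G$ is attained at least twice. Indeed, by continuity we may assume $v=\sum t_ka_k$ with all $t_k>0$. A unique maximal term would then contradict $G=0$ at $z_k=\varrho^{-t_k}$ as $\varrho\to\infty$.

The connected set $\Sigma\setminus\{0\}$ contains a vector with a positive coordinate and a vector with none. So it is not contained in $[0,\infty)^n\cup(-\infty,0]^n$. Thus the vectors with coordinates of both signs form a non-empty open subset of $\Sigma$. Let $v$ be one of them, with $v_l<0$ and $M=\max_id_iv_i>0$. For every monomial $X^\alpha$ of $G$,
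$$\la v,\alpha\ra\le M\sum_{i\ne l}\alpha_i/d_i\le M.$$
If $M=d_iv_i$ for only one $i$, the value $M$ would be attained only by $X_i^{d_i}$, which is impossible. So an open subset of $\Sigma$ is covered by the hyperplanes $d_iv_i=d_kv_k$ $(i\neq k)$, and $\Sigma$ lies in one of them. That hyperplane also contains $w^0$. Hence $\rho_p=0$, and the claim follows.

By (A) for $S$, the $\rho_p$ satisfy the relations for $S$. Since $q\ge2$, each curve $C$ in a relation for $D$ lies in $D$. So the corners of $S$ on $C$ are corners of $D$ or are mixed. By the claim, the $\rho_p$ at the corners of $D$ satisfy the relations for $D$. By (A) they are the integrals of a class $\xi\in H^q(W)$. At a mixed corner, both $\xi$ and $\omega$ have integral $0$. All corners occurring in Step 2 lie on $D$, so $\int_{\gamma_w}\xi=\int_{\gamma_w}\omega$. Now \eqref{pos} gives \eqref{goal2}. \qed

\section{Proof of Theorem \ref{T2}}\label{s8}

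A translate by $a\in\N_0^n$ of a quasi-elliptic polynomial is quasi-elliptic. So (i) implies (ii), as in the proof of Corollary \ref{C1}. Clearly (ii) implies (iii).

Suppose that (i) fails. By Lemma \ref{L1}, some $P_j$ has an irreducible real factor $F$ which is not simplicial. Choose a minimal set $I$ for which $F$ is not $I$-simplicial, and let $J$ be its complement. Then $|I|\ge2$.

By Gauss's lemma, $F$ is irreducible in $\R(X_J)[X_I]$. Over an algebraic closure of $\R(X_J)$ it is, up to a scalar, a product of $e\geq1$ conjugate irreducible polynomials. These have the same monomials. So the Newton polytope of each is $1/e$ times the projection to $\R^I$ of that of $F$. By the Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ}, absolute irreducibility is preserved by specialization outside a proper algebraic subset. The same is true of the set of monomials. Since $\N^J$ is Zariski dense, there is $c\in\N^J$ such that $F(X_I,c)$ has an irreducible factor $G\in\C[X_I]$ with this Newton polytope. Being $I'$-simplicial depends only on the Newton polytope up to dilation. So $G$ is not simplicial, but is $I'$-simplicial for every $I'\subsetneq I$.

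The polynomials $P_j(X_I,c)$ are non-degenerate, and each variable of $X_I$ occurs in $G$. We can therefore apply Proposition \ref{P2} to
$$Z_\mu(t)=\sum_{m\in\N^I}m^{\mu-\one}\prod_jP_j(m,c)^{-t\theta_j}\qquad(\mu\in\N^I),$$
for any $\theta\in(0,\infty)^r$. Let $G=G_1,\dots,G_h$ be the distinct irreducible complex factors of $\prod_jP_j(X_I,c)$. Then
$$\sum_j\theta_j\log_wP_j(X_I,c)=\sum_le_l\log_wG_l\qquad\text{with all }e_l>0.$$
Up to a null set, divide $(0,\infty)^I$ into the finitely many open cones on which the dominant monomials of all $G_l$ are fixed. Pick a generic $w$ in each cone, and let $c_w>0$ be the integral of $e^{-\Delta}$ over it. The right-hand side of \eqref{lead} is then minus the sum in Proposition \ref{P3}. Hence some $Z_\mu$ has a pole of order $|I|-1\ge1$ at $0$.

By inclusion and exclusion,
$$Z_\mu(t)=\sum_{\epsilon\in\{0,1\}^J}(-1)^{|\epsilon|}Z\big(t\theta;\Pb_{a(\epsilon)},X_I^{\mu-\one}\big),$$
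where $a(\epsilon)$ is $0$ on $I$ and $c-\one+\epsilon$ on $J$. So one of the series on the right has a pole at $0$, and (iii) fails. If $n=2$, then $J$ is empty and $a=0$. \qed

\section{Examples}

We write $V_\sigma=\sum_\beta c_\sigma(1;\beta)K_\sigma(\beta)$ and $\sigma=(\sigma(1),\sigma(2))$.

\medskip
{\bf Example 1:} Let $P_1=X_1$ and $P_2=X_1^2+X_2^2+c$ with $c\ge0$. For $\sigma=(1,2)$ only $\beta=(0,1)$ contributes, and $V_\sigma=1/4$. For $\sigma=(2,2)$ the domain is a quarter disc, and
$$V_\sigma=\int_{\mathcal D_\sigma}\Big(-\frac13-c+\frac23(x_1^2+x_2^2)+2x_1x_2\Big)dx=\frac14-\frac{\pi c}4.$$
Therefore, for $\theta_1+2\theta_2\neq0$,
$$\zeta_2^\theta(0;\Pb)=\frac14-\frac{\pi c}2\cdot\frac{\theta_2}{\theta_1+2\theta_2}.$$

{\bf Example 2:} Let $P=X_1^3+X_1^2X_2^2+X_2^3+cX_1X_2$ with $c\ge0$. Its Newton polygon does not depend on $c$. For $\mu=(1,1)$, only the cone on which $X_1^2X_2^2$ is dominant contributes to \eqref{lead}. This cone is spanned by $(2,1)$ and $(1,2)$, and the integral of $e^{-\Delta}$ over it is $1/12$. There $[X^{-\mu}]\log_wP=c-1$. Hence
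$$\mathop{\rm Res}_{s=0}Z(s;P,1)=\frac{1-c}{12}.$$
So the value at $0$ exists only for $c=1$, where $P=(X_1^2+X_2)(X_1+X_2^2)$. For these two factors $\mathcal S=\{(1,1),(1,2),(2,2)\}$. The $V_\sigma$ are $1/4$, $1/2$, $1/4$, and each $p_\sigma(\one)$ is $1/3$. Thus $Z(0;P,1)=1/3$.

\medskip
{\bf Example 3:} The polynomial $P=2X_1^2X_2^2+1$ fails (i). Yet $Z(s;P,1)=\sum_k\binom{-s}k2^{-s-k}\zeta(2s+2k)^2$ is regular at all integers. So numerators are needed in Theorem \ref{T2}.

The degenerate polynomial $P=(X_1-X_2)^2+X_1+X_2$ is irreducible and not quasi-elliptic. Split the sum into the parts $m_1>m_2$, $m_1=m_2$ and $m_1<m_2$. Since $P(X_1+X_2,X_2)=X_1^2+X_1+2X_2$, Theorem \ref{T1} applies to each part, with any numerator. A translation only removes finitely many one-variable sums, to which it also applies. So (iii) holds, and non-degeneracy is needed in Theorem \ref{T2}.

\begin{thebibliography}{99}
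\bibitem{AET} S. Akiyama, S. Egami and Y. Tanigawa, Analytic continuation of multiple zeta-functions and their values at non-positive integers, Acta Arith. 98 (2001), 107--116.
\bibitem{AO} K. C. Au and K. Onodera, Combinatorics of hyperplane arrangements and Witten zeta function at the origin, arXiv:2609.20740.
\bibitem{BCF} M. Bruna, A. Capu\~nay and E. Friedman, Polynomials associated to Lie algebras, arXiv:2507.00326.
\bibitem{CN} P. Cassou-Nogu\`es, S\'eries de Dirichlet et int\'egrales associ\'ees \`a un polyn\^ome \`a deux ind\'etermin\'ees, J. Number Theory 23 (1986), 1--54.
\bibitem{D2} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem{D3} P. Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES 44 (1974), 5--77.
\bibitem{DS} M. Develin and B. Sturmfels, Tropical convexity, Doc. Math. 9 (2004), 1--27.
\bibitem{EM1} D. Essouabri and K. Matsumoto, Values at non-positive integers of generalized Euler--Zagier multiple zeta-functions, arXiv:1703.07525.
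\bibitem{EM} D. Essouabri and K. Matsumoto, Values of multiple zeta-functions with polynomial denominators at non-positive integers, arXiv:1908.09248.
\bibitem{EMR} D. Essouabri, K. Matsumoto and S. Rutard, Values at non-positive integers of partially twisted multiple zeta-functions II, arXiv:2506.20150.
\bibitem{FJ} M. Fried and M. Jarden, Field Arithmetic, 3rd ed., Springer, 2008.
\bibitem{FP} E. Friedman and A. Pereira, Special values of Dirichlet series and zeta integrals, arXiv:1105.2603.
\bibitem{Ha} R. Hartshorne, On the de Rham cohomology of algebraic varieties, Publ. Math. IH\'ES 45 (1975), 5--99.
\bibitem{Ko} Y. Komori, An integral representation of multiple Hurwitz--Lerch zeta functions and generalized multiple Bernoulli numbers, Q. J. Math. 61 (2010), 437--496.
\bibitem{KZ} M. Kontsevich and D. Zagier, Periods, in: Mathematics Unlimited -- 2001 and Beyond, Springer, 2001, 771--808.
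\bibitem{Ma} K. Mahler, \"Uber einen Satz von Mellin, Math. Ann. 100 (1928), 384--398.
\bibitem{Ru} S. Rutard, Values and derivative values at nonpositive integers of generalized multiple Hurwitz zeta functions, arXiv:2312.04725.
\bibitem{Sa} P. Sargos, Prolongement m\'eromorphe des s\'eries de Dirichlet associ\'ees \`a des fractions rationnelles de plusieurs variables, Ann. Inst. Fourier 34 (1984), no. 3, 83--123.
\bibitem{Sh} T. Shintani, On evaluation of zeta functions of totally real algebraic number fields at non-positive integers, J. Fac. Sci. Univ. Tokyo Sect. IA 23 (1976), 393--417.
\bibitem{We} M. Weimann, Algebraic osculation and factorization of sparse polynomials, arXiv:0904.0178.
\bibitem{Wo} J. A. Wood, A simple criterion for local hypersurfaces to be algebraic, Duke Math. J. 51 (1984), 235--237.
\bibitem{Za} D. Zagier, Valeurs des fonctions z\^eta des corps quadratiques r\'eels aux entiers n\'egatifs, Ast\'erisque 41--42 (1977), 135--151.
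\end{thebibliography}
\end{document}
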